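\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\claim}[2]{\par\medskip\noindent(#1)\ {\sl #2}\par\medskip\noindent\ignorespaces}
\newcommand{\tl}{\operatorname{tail}}
\newcommand{\hd}{\operatorname{head}}
\newcommand{\Ex}{\mathbb{E}}

\title{\bf The minimum number of Hamiltonian cycles\\ in $2$-connected tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomassen proved in 1980 that the minimum number of Hamiltonian cycles in a strongly
$2$-connected tournament on $n$ vertices grows exponentially, but the rate of growth has
remained unknown. We prove that this minimum is $(2+\sqrt3)^{n/3+o(n)}$.
\end{abstract}

\section{Introduction}

Tournaments are finite, and paths and cycles are directed. We write $u\to v$ if $u$ dominates
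$v$, and $h(T)$ for the number of Hamiltonian cycles of $T$. A tournament is
\emph{$2$-connected} if it is strong and remains so after the deletion of any vertex. For other
terms see~\cite{BG}. The two statements below are classical results of R\'edei~\cite{Redei} and
Camion~\cite{Camion}.

\begin{theorem}\label{RC}
Every tournament has a Hamiltonian path. Every strong tournament on at least three vertices
has a Hamiltonian cycle.
\end{theorem}

It is natural to ask how many such paths and cycles there must be. Moon~\cite{Moon} showed that
a strong tournament on $n$ vertices has exponentially many Hamiltonian paths, and constructed
examples with $O(5^{n/3})$ of them. Busch~\cite{Busch} proved that these examples are optimal.
For cycles, strong connectivity is not enough: reversing the Hamiltonian path of a transitive
tournament gives a strong tournament with just one Hamiltonian cycle.
Thomassen~\cite{Thomassen} proved that $2$-connectivity does force exponentially many. This
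leads to the following problem, which the survey of K\"uhn and Osthus~\cite{KO} records as open.

\begin{problem}\label{prob}
What is the minimum number of Hamiltonian cycles in a $2$-connected tournament on $n$ vertices?
\end{problem}

The best lower bound we know of comes from combining Thomassen's argument with Busch's
theorem~\cite{Busch}, and is of order $5^{n/96}<1.02^n$. We determine the exact rate of growth.
Throughout, let
$$\alpha=(2+\sqrt3)^{1/3}=1.5511\ldots$$

\begin{theorem}\label{main}
The minimum number of Hamiltonian cycles in a $2$-connected tournament on $n$ vertices is
$\alpha^{n+o(n)}$.
\end{theorem}

Our upper bound is $O(\alpha^n)$; we do not determine the subexponential factor. In related work
Cuckler~\cite{Cuckler} showed that regular tournaments have at least $n!/(2+o(1))^n$ Hamiltonian
cycles. For the maximum numbers of Hamiltonian paths and cycles see~\cite{Alon,DW}.

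In Section~\ref{sec:red} we prove the upper bound and reduce the lower bound to
Lemma~\ref{key}, which concerns tournaments having two vertices that are nearly sources and two
that are nearly sinks. Section~\ref{sec:prod} contains an inequality for weighted sums over subsets,
and some numerical estimates. In Section~\ref{sec:gaps} we construct Hamiltonian cycles by cutting
up two paths, and in Section~\ref{sec:dis} we count them by discharging.

We close the introduction with an inequality of Harris~\cite{Harris}. A function $\varphi$ on the
subsets of a finite set is \emph{decreasing} if $\varphi(S)\ge\varphi(S')\ge0$ whenever
$S\subseteq S'$.

\begin{theorem}\label{harris}
If $S$ is a random subset whose elements are chosen independently, and $\varphi,\psi$ are
decreasing, then $\Ex[\varphi(S)\psi(S)]\ge\Ex\varphi(S)\,\Ex\psi(S)$.
\end{theorem}

To \emph{average $\varphi$ over $e$} is to replace $\varphi(S)$ by
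$\frac12(\varphi(S\cup\{e\})+\varphi(S\setminus\{e\}))$. The result is again decreasing. By the
one-element case of Theorem~\ref{harris}, averaging does not increase $\sum_S\varphi(S)\psi(S)$.

\section{Tournaments with few Hamiltonian cycles}\label{sec:red}

\begin{lemma}\label{upper}
For every $n\ge15$ there is a $2$-connected tournament on $n$ vertices with $O(\alpha^n)$
Hamiltonian cycles.
\end{lemma}

\begin{proof}
The vertices are $0,\ldots,n-1$. Arcs go from larger to smaller numbers, except that $0\to2$,
$n-3\to n-1$, and $i\to i+3$ whenever $i\not\equiv2\pmod3$ or $i\le2$ or $i\ge n-6$. The first
three and the last three vertices form cyclic triangles. The residue classes $0$ and $1$
form disjoint paths $P$ and $Q$ from the first triangle to the last.

Delete a vertex $v$. One of $P,Q$ is intact and spans a cycle. Every remaining vertex outside the
two triangles has an in-neighbor and an out-neighbor on this cycle, and so lies in its strong
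component. A remaining vertex $i\le2$ is dominated by the last vertex of the intact path. It reaches the
component through $i+3$ or, if $v=i+3$, through its triangle. The last three vertices are
handled symmetrically. Thus the tournament is $2$-connected.

For $5\le j\le n-7$ let $p,q$ be the last vertices of $P,Q$ in $I_j=\{0,\ldots,j\}$. They are the
only vertices of $I_j$ with an out-neighbor outside $I_j$. Let $x_j$ count the partitions of $I_j$ into
two paths ending at $p$ and $q$. Let $y_j$ and $z_j$ count the Hamiltonian paths of $I_j$
ending at $q$ and at $p$, respectively. The only possible in-neighbor of $j+1$ in $I_j$ is its
predecessor on $P$ or $Q$. Hence, when $j+1\equiv0,1,2\pmod 3$, the passage from $j$ to $j+1$ takes $(x,y,z)$
to a vector that is at most
$$(x+y,\,x+y,\,z),\qquad(x+z,\,y,\,x+z),\qquad(2x,\,y,\,z),$$
respectively. These three maps, applied in turn, multiply $x+y+(\sqrt3-1)z$ by $2+\sqrt3$.
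Every Hamiltonian cycle restricts on $I_{n-7}$ to one of the objects counted, and each object has
boundedly many extensions.
\end{proof}

Let $C$ be a cyclic ordering of some of the vertices of a tournament. A \emph{slot} of $C$ is a pair
$(u,v)$ such that $v$ immediately follows $u$. A vertex $z$ outside $C$ \emph{fits} this slot if
$u\to z\to v$, and the slot is an \emph{exit} for $z$ if $v\to z\to u$. Clearly $z$ fits exactly as many
slots as it has exits.

Suppose that some outside vertices are assigned to slots that they fit, and
that every slot which is not an arc receives a vertex. Applying Theorem~\ref{RC} inside each slot
gives a cycle, from which $C$ and the assignment can be read off. This is the standard insertion
technique (see~\cite{BG}). The next lemma comes from the usual proof of Camion's theorem.

\begin{lemma}\label{mono}
If $T$ is strong and $T'$ is a subtournament of $T$, then $h(T)\ge h(T')$.
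\end{lemma}

\begin{proof}
Let $C$ be a non-Hamiltonian cycle of $T$. If some outside vertex fits a slot of $C$, insert it.
Otherwise every outside vertex dominates all of $C$ or is dominated by all of $C$. As $T$ is strong,
there is an arc from a vertex of the second kind to one of the first, and we insert this arc.
So every cycle extends to a Hamiltonian cycle in which its vertices keep their cyclic order.
\end{proof}

\begin{lemma}\label{dense}
Let $\varepsilon>0$, let $n$ be sufficiently large, and let $T$ be a strong tournament on $n$
vertices with $h(T)\le2^n$. Then every non-null subtournament of $T$ has minimum in-degree and
minimum out-degree less than $\varepsilon n$.
\end{lemma}

\begin{proof}
By symmetry, suppose that a subtournament has in-degrees $\varepsilon n\le d_1\le\dots\le d_r$. Put
$e_j=\sum_{i\le j}d_i-\binom j2$. Then $e_j\ge0$, $e_r=0$, and $e_j\ge j\varepsilon n/2$ for
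$j\le\varepsilon n$. By partial summation the number of cyclic triangles is
$$\binom r3-\sum_i\binom{d_i}2=\frac12\sum_{j<r}e_j(d_{j+1}-d_j+1)\ge\gamma n^3,
\qquad\text{where }\gamma=\varepsilon^3/10.$$
Repeatedly delete arcs that lie in fewer than $\gamma n$ cyclic triangles. A non-empty set $D$ of arcs
remains, each lying in at least $\gamma n$ cyclic triangles of $D$.

Start with a cyclic triangle of $D$ through a vertex $u$. Given the arc $uv$ of the current cycle, choose new
vertices $w,w',w''$ such that $uvw$, $wuw'$ and $vww''$ are cyclic triangles of $D$. Replace $uv$
by the path $uw'ww''v$. After $t=\lfloor\gamma n/6\rfloor-1$ such steps we have at least
$(\gamma n/2)^{3t}>4^n$ different outcomes. More than $2^n$ of these cycles have the same vertex set,
contrary to Lemma~\ref{mono}.
\end{proof}

Let $X,Y$ be disjoint sets of two vertices each, such that both vertices of $X$ dominate both
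vertices of $Y$. A vertex is \emph{ordinary} if it is dominated by both vertices of $X$ and
dominates both vertices of $Y$.

\begin{lemma}\label{key}
There is an absolute constant $K$ with the following property. If $T$ is a $2$-connected tournament on $n$ vertices,
$X,Y$ are as above, and exactly $m$ vertices are not ordinary, then $h(T)\ge\alpha^ne^{-Km}$.
\end{lemma}

The proof occupies the remaining sections. We first show that it suffices.

\begin{proof}[Proof of Theorem~\ref{main}, assuming Lemma~\ref{key}]
The upper bound is Lemma~\ref{upper}. Let $\varepsilon>0$ be small, let $n$ be large, and let $T$ be
$2$-connected with $h(T)\le2^n$. By Lemma~\ref{dense} choose $y_1$ of out-degree less than
$\varepsilon n$ in $T$, and then such a vertex $y_2$ in $T-y_1$. In the subtournament of common in-neighbors of
$y_1,y_2$ choose, in the same way, two vertices $x_1,x_2$ of in-degree less than $\varepsilon n$.
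Lemma~\ref{key} applies to $X=\{x_1,x_2\}$ and $Y=\{y_1,y_2\}$ with $m\le4\varepsilon n+4$.
\end{proof}

\section{A product lemma}\label{sec:prod}

Let $E$ be a finite linearly ordered set, and let $0<z_g\le1$ for $g\in E$. A \emph{factor led by}$g\in E$ is a decreasing function $\varphi(S)$ that depends only on $g$ and later elements, and
equals $1$ when $g\notin S$. Given a collection of factors, define, starting from the last element,
$$R_g=z_g\prod_{\varphi\text{ led by }g}\Ex[\varphi(S)\mid g\in S],\qquad
\theta_g=\frac{R_g}{1+R_g}\le\frac12,$$
where each later element $g'$ belongs to $S$ independently with probability $\theta_{g'}$. For
independent sets of a tree this is the familiar recursion for occupation ratios (see~\cite{Weitz}).

\begin{lemma}\label{prod}
$\displaystyle\sum_{S\subseteq E}\prod_{g\in S}z_g\prod_\varphi\varphi(S)\ge\prod_{g\in E}(1+R_g)$.
\end{lemma}

\begin{proof}
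We show by induction on $|E|$ that if the summand is multiplied by a decreasing function $\psi$, then the sum is
at least $\Ex\psi\prod(1+R_g)$. Let $g$ be the first element, and let $\psi_0,\psi_1$ be the
restrictions of $\psi$ to $g\notin S$ and to $g\in S$. By induction and Theorem~\ref{harris}, the sum
is at least $(\Ex\psi_0+R_g\Ex\psi_1)\prod_{g'\ne g}(1+R_{g'})$, as required.
\end{proof}

We write $t_+=\max(t,0)$ and fix the constants
$$\rho=\frac{3-\sqrt3}6=0.21132\ldots,\qquad
\delta=\frac{\ln\alpha-(1-2\rho)\ln2}2=0.019398\ldots,$$
$d=0.0089$ and $\kappa=0.045$. For $0<R\le1$ and $\theta=R/(1+R)$ let
\begin{align*}
s(R)&=(1-\rho)\ln(1+R)-\rho\ln R-\ln\alpha-\delta, & c(t)&=-\rho\ln(1-t),\\
\pi_a(R)&=\Bigl(d-\kappa\ln\frac{1+R}{1+aR}\Bigr)_+, &
\tau(\theta)&=\tfrac12\bigl(c(\theta^2)-\delta\bigr)_+.
\end{align*}
Put $\beta_0(R)=s(R)-\delta+\kappa\ln(4R)$. Let $\beta(R)$ be $\beta_0(R)$ for $R\le1/8$, be
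$\beta_0(R)+d$ for $1/8<R\le1/4$, and be $0$ for $R>1/4$. Finally let $D_0=0$, $D_{1/2}=2d$ and
$D_{3/4}=3d$.

\begin{lemma}\label{num}
For $0<R\le1$ the following hold.
\begin{itemize}
\item[(i)] $s(R)-2\tau(\theta)\ge0.2\,(\theta-0.34)_+$.
\item[(ii)] $\beta(R)+\rho\ln(1+aR)-\pi_a(R)\ge D_a$ for $a\in\{0,1/2,3/4\}$.
\item[(iii)] If $R\le1/4$, then $\tau(\theta)=0$ and
$\min\{\beta(R),s(R)-\delta\}+\rho\ln(1+R)\ge0.038$.
\end{itemize}
\end{lemma}

\begin{proof}
As functions of $\theta\le1/2$, both $s$ and $s-c(\theta^2)+\delta$ are convex. The first has minimum $0$, at
$\theta=2-\sqrt3$. The second has minimum greater than $0.001$, near $\theta=0.305$. After subtracting
$0.2(\theta-0.34)$ its minimum is greater than $0.0004$, near $\theta=0.385$. Since $c(\theta^2)>\delta$ for
$\theta\ge0.34$, this proves (i).

The function $G_a=\beta_0+(\rho-\kappa)\ln(1+aR)+\kappa\ln(1+R)$ is convex in $\ln R$. Direct evaluation gives
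$$\begin{array}{c|cccc}
a&0&1/2&3/4&1\\\hline
\text{minimum is near }R=&0.25&0.22&0.21&0.20\\
\text{minimum exceeds}&0.001&0.019&0.027&0.034\\
G_a(1/8)\text{ exceeds}&0.028&0.038&0.043&0.048
\end{array}$$
On $(0,1/4]$ the functions $\beta_0$ and $s+\rho\ln(1+R)$ decrease. Moreover $\beta_0(1/8)>0$ and
$\beta_0(1/4)=s(1/4)-\delta>-0.00884$, so $\beta\ge0$.

Let $R\le1/4$. If $\pi_a(R)=0$, then $a=0$ and (ii) holds. Otherwise the left side of (ii) is $G_a$
for $R>1/8$ and $G_a-d$ for $R\le1/8$, and the table applies. For $R>1/4$ the left side of (ii) is
non-decreasing, and as $R\downarrow1/4$ its limits are at least $0$, $0.020$ and $0.029$. This proves (ii).
Part (iii) follows from the last column, from $c(1/25)<\delta$, and from $\rho\ln(5/4)>0.0471$.
\end{proof}

\section{Cycles from sets of gaps}\label{sec:gaps}

Let $T,X,Y,m$ be as in Lemma~\ref{key}; note that $m\ge4$. A \emph{linkage} is a pair of disjoint
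paths from $Y$ to $X$, and one exists by Menger's theorem. Let $V$ be the vertex set of a linkage with
fewest vertices, and let $F$ be the set of ordinary vertices outside $V$. Fix any linkage $(P,Q)$ with
vertex set $V$. Its arcs are called \emph{links}, and $E$ is the set of links. Superscripts $+$ and $-$
denote the successor and predecessor of a vertex or link on its path. Minimality gives the following.

\claim{1}{On $P$ and on $Q$, every vertex dominates all earlier vertices other than its predecessor.
If $p$ precedes $p'$ on $P$, $q$ precedes $q'$ on $Q$, $p\to q'$ and $q\to p'$, then $p'=p^+$ and
$q'=q^+$.}
Call $(p,q)$ a \emph{switch} if $p\to q^+$ and $q\to p^+$. Its \emph{base} consists of the vertices of $P$
up to $p$ and those of $Q$ up to $q$. By (1), the only arcs of $T[V]$ leaving the base are the four from $\{p,q\}$ to
$\{p^+,q^+\}$. Also by (1), of any two switches one precedes the other on both paths.

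It follows that every linkage with
vertex set $V$ has the same switches, say $\sigma$ of them. Choosing either matching between $\{p,q\}$ and
$\{p^+,q^+\}$ at each switch gives $2^\sigma$ such linkages. A cyclic ordering of $V$
\emph{respects} $(P,Q)$ if at every switch at least one of $(p,p^+),(q,q^+)$ is a slot and neither of
$(p,q^+),(q,p^+)$ is. No ordering respects two of these $2^\sigma$ linkages.

Let $T_0$ be obtained from $T[V]$ by reversing $pq^+$ and $qp^+$ at every switch. In $T_0$ only links
leave a base. Hence $T_0$ has no two arcs $p\to q'$, $q\to p'$ as in (1): if one of them were a new arc,
the other would leave a base. Arcs of $T$ with tail in $X$ or head in $Y$ are not reversed.

We now merge $P$ and $Q$ into one list, using domination in $T_0$. Let $p,q$ be the first unlisted vertices of $P,Q$.
If $q$ dominates a vertex of $P$ after $p$, list $p$. If $p$ dominates a vertex of $Q$ after $q$, list
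$q$. These cases exclude each other. If neither applies, list whichever of $p,q$ is dominated by the
other. When one path is exhausted, list the rest of the other.

Let $v^*$ be the first vertex after $v$ in the list that lies on the other path.
Call $v$ \emph{twisted} if $v\to v^*$ in $T_0$, and \emph{plain} otherwise. The rule shows the following.

\claim{2}{In $T_0$, a vertex $v$ is dominated by all vertices of the other path that come after $v^*$. If $v$ is
twisted, then $v^*$ dominates a vertex that comes after $v$ on the path of $v$. The base of a switch $(p,q)$ is an
initial part of the list, and $p,q$ are plain.}
A \emph{run} is a maximal interval of the list lying on one path. A \emph{block} is a maximal
interval $v_1,\ldots,v_r$ of twisted vertices in a run. For a block we always use this notation:
\begin{center}
$u_i$ is the link entering $v_i$, \quad $k$ is the link leaving $v_r$,\\
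$w=v_1^*=\dots=v_r^*$, \quad $\ell$ is the link leaving $w$.
\end{center}
We have $w\to\hd(k)$ in $T_0$. Indeed, either $\hd(k)$ is a plain vertex of the same run, or
$\hd(k)=w^*$, and then (2) forces $w$ to be twisted.

The \emph{pair} of a plain vertex $v$ consists of the link entering $v^*$ and the link leaving $v$.
By (2), the links $pp^+,qq^+$ of a switch form a pair. Near the ends of $P$ and $Q$ some of the objects we name
may not exist. Conditions on them are then omitted. Every ordinary plain vertex has a pair, since it
lies in neither the first nor the last run.

Each $z\in F$ \emph{owns} two links: on each path, the first link whose head dominates $z$. Thus $z$ dominates
all vertices of that path up to and including the tail of this link. The \emph{load} $f(g)$ of a link $g$ is its number of
owners. If the head of one link of $z$ is listed before the tail of the other, then $z$ is \emph{skew}, and
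these are its \emph{lower} and \emph{upper} links. A link is \emph{bare} if it is not the lower link of any
vertex.

Let $v$ be a plain vertex with a pair. Among the skew vertices whose lower link enters $v$, choose as
many as possible, but at most two, with distinct upper links. They are the \emph{helpers} of $v$. As an exception,
$v$ has no helpers if its pair belongs to a switch. Each helper $z$ satisfies $v\to z\to v^*$. Let $a(v)$ be $0$,
$1/2$ or $3/4$ according as $v$ has zero, one or two helpers.

For a block let $U=\{u_1,\ldots,u_r\}$, except that $U=\{u_1^-,u_1\}$ if $r=1$ and $u_1$ is bare.
We define four kinds of decreasing functions of $S\subseteq E$. Each equals $1$ unless stated otherwise.
\begin{itemize}
\item[(F1)] For each plain vertex $v$: the value is $a(v)$ if $S$ contains the pair of $v$.
\item[(F2)] For each link $g$ of load zero: the value is $0$ if $g^-,g,g^+\in S$.
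\item[(F3)] For each block: the value is $0$ if $k,\ell\in S$ and $S\cap U\ne\emptyset$.
\item[(F4)] For each block with $r\ge2$ and $u_r$ bare: the value is $0$ if $u_{r-1},u_r,\ell\in S$.
\end{itemize}
With $\varphi$ ranging over all these functions, let
$$Z=2^{|F|}\sum_{S\subseteq E}\prod_{g\in S}2^{-f(g)}\prod_\varphi\varphi(S).$$

\begin{lemma}\label{cycles}
The tournament $T[V\cup F]$ has at least $2^{-4m}(9/16)^\sigma Z$ Hamiltonian cycles whose induced cyclic ordering of $V$
respects $(P,Q)$.
\end{lemma}

\begin{proof}
Let $S\subseteq E$. We call its members \emph{gaps}, and order them by the positions of their tails in
the list; \emph{successive} refers to this order. Deleting the gaps cuts $P$ and $Q$ into segments.

We keep two sequences of vertices, initially the first segments of $P$ and $Q$, and take the gaps in order.
When $g$ is reached, one of the sequences ends with $\tl(g)$. We put it in front of the other sequence, and
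start a new sequence with the segment beginning at $\hd(g)$. At the end we join the two sequences
into a cyclic ordering $C(S)$ of $V$. A link is a slot of $C(S)$ if and only if it is not a gap, so
$C(S)$ determines $S$.

\claim{3}{Suppose that all ends of gaps are ordinary. Then the slots of $C(S)$ that are not arcs of $T_0$ are
exactly the following:\\
{\rm(a)} $(v,v^*)$, where the pair of a plain vertex $v$ consists of successive gaps;\\
{\rm(b)} $(w,v_i)$, where the links $u_i,\ell$ of a block are successive gaps;\\
{\rm(c)} $(\hd(g),\tl(g))$, where $g^-,g,g^+$ are successive gaps.}
Slots that leave $X$ or enter $Y$ are arcs of both $T$ and $T_0$. Every other slot that is not a link has the form
$(\tl(g),\hd(g_0))$ with $g_0$ before $g$. Let $g'$ be the gap just before $g$.

Suppose that $g'$ and $g$ lie on different paths. Then $g_0=g'$. If $\hd(g')$ is listed after $\tl(g)$,
then it equals $\tl(g)^*$, and the slot is an arc except in case (a). If it is listed before, then by (2) the slot
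is an arc except in case (b).

Suppose that $g'$ and $g$ lie on the same path. Then $g_0$ comes before $g'$. The gap just after $g_0$
lies on the path of $g_0$, for otherwise its tail would have been put in front of $\hd(g_0)$. So
$\hd(g_0)$ is listed no later than $\tl(g')$. By (1) and (2) the slot is an arc, unless $g_0,g',g$ are
consecutive links, which is case (c). This proves (3).
\medskip

Call a link \emph{excluded} if it has a non-ordinary end, or if it is the link $\ell$ of a block whose link $k$ has a
non-ordinary end. At most $4m$ links are excluded. Call $S$ \emph{admissible} if none of (F1)--(F4) vanishes
and the following hold.
\begin{itemize}
\item[(A1)] $S$ contains no excluded link.
\item[(A2)] For no switch $(p,q)$ does $S$ contain both the link entering $p$ and the link leaving $q^+$. The same holds
with $p,q$ exchanged.
\item[(A3)] If $z\in F$ owns $g$ on $P$ and $g'$ on $Q$, then $\{g^-,g,g'\}\not\subseteq S$.
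\end{itemize}

Let $S$ be admissible. A block is \emph{active} if $u_i,\ell$ are successive gaps for some $i$; then $k\notin S$.
To \emph{repair} an active block we add $k$ to $S$. If $r=1$, $u_1$ is bare, and $u_1^-,u_1$ are successive gaps,
then we also remove $u_1$. Let $S'$ result from repairing any set of active blocks.

An added or removed gap is immediately preceded by a gap on its own path, and immediately followed by a gap on the other path.
Hence different repairs do not interfere. A repair destroys its own slot of type (b), and changes no other
slot of type (a) or (b). It creates the slot $(w,\hd(k))$, which is an arc of $T_0$. It can
create a slot of type (c) only at $g=u_r$. By (F4) and the removal rule this happens only if $u_r$ is not bare.
We call such a slot \emph{new}.

\claim{4}{The set $S'$ determines $S$ and the set of repaired blocks.}
In a repaired block, some member of $U$, then $k$, then $\ell$ are successive gaps of $S'$. Conversely,
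suppose that a block shows this pattern. The first of the three gaps was not added, as it is followed by a gap on its own path.
The last was not added, as it is preceded by a gap on the other path. By (F3), $k$ was added. Finally, $u_1$ was removed
exactly when the first of the three gaps is $u_1^-$. This proves (4).

\claim{5}{The ordering $C(S')$ respects $(P,Q)$, and each of its slots that is an arc of $T_0$ is an arc of $T$.}
Let $(p,q)$ be a switch. By (F1) the links $pp^+$ and $qq^+$ are not both in $S$. Neither is ever added, since $p,q$ are plain.
This gives the first assertion.

For the second, suppose by symmetry that $(q^+,p)$ is a slot. Then $S'$ contains
the link entering $p$ and the link leaving $q^+$. By (A2) one of them was added. If it was the first, then
$w=q^+$ for its block, and so $p^-\to q^+$ in $T_0$, which is impossible. If it was the second, then its block is
$\{q^+\}$, so $qq^+\in S$ and $pp^+\notin S'$. The gap just before the added one lies on $Q$ and has its tail in the
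base. By the last case in the proof of (3), the link entering $p$ is followed by a gap on $P$ with tail in the base. That gap must be
$pp^+$, a contradiction. This proves (5).
\medskip

We now insert $F$. Put $\mu_z=2$ if neither link of $z$ is in $S$, and $\mu_z=1$ otherwise. Let $v$ have helpers.
The helper with the earlier (or only) upper link $g$ has \emph{witness} $g^-$, unless $g^-$ enters $v^*$, in which case it has no
witness. The other helper, with upper link $g'$, has witness $(g')^+$. These witnesses are distinct, are not
in the pair of $v$, and are not owned by a helper of $v$.

Put $\lambda_z=0$ if $S$ contains both the upper link and the
witness of the helper $z$, and $\lambda_z=1$ otherwise. With products taken over the helpers of $v$, let
$$H_v(S)=\begin{cases}\prod\mu_z-\prod(\mu_z-\lambda_z)&\text{if $S$ contains the pair of $v$,}\\
\prod\mu_z&\text{otherwise.}\end{cases}$$

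\claim{6}{An admissible set $S$, together with its repairs, gives at least
$\prod_vH_v(S)\prod_z\mu_z$ Hamiltonian cycles of $T[V\cup F]$, where $z$ ranges over the vertices of $F$ that are not helpers.}
Say that $z$ is \emph{attached} to an active block if $\mu_z=2$, $z$ owns $k$, and $w\to z$. Then $z$ fits the
slot $(w,v_i)$. A vertex $z$ is attached to at most one block, because if $v$ is the earlier of the tails of its two links, then
$z\to v^*$.

Every $z\in F$ fits some slot of $C(S')$, being ordinary. If $\mu_z=2$ and $z$ is not attached to a
repaired block, then $z$ fits at least two. Indeed, each of its links is either still an exit, or was added
and is replaced by the exit $(w,\hd(k))$.

Let each $z$ with $\mu_z=2$ choose option 1 or option 2. Repair exactly those active blocks in which no attached vertex chose option 1.
Then place the vertices of $F$ in $C(S')$ as follows, making any arbitrary choices in a way that depends only on $S'$.
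\begin{itemize}
\item For $z$ with $\mu_z=2$, the two options stand for different slots that $z$ fits. If $z$ is attached, option 1 stands for the
slot $(w,v_i)$; if its block is repaired, only option 2 is needed. If $z$ is a helper of $v$ and $(v,v^*)$ is a slot, option 2
stands for that slot.
\item A vertex $z$ with $\mu_z=1$ goes to the slot of type (c) at a link that it owns, if there is one. For a new slot this applies only
when that link is the lower link of $z$. By (A3), no vertex is sent to two slots. If $z$ is not placed in this way, is a helper of $v$, and
$(v,v^*)$ is a slot, then it goes there. Otherwise it goes to any slot that it fits.
\end{itemize}
All slots of type (b) are filled. So are all slots of type (c), by (F2) and because new slots occur only at links that are not bare.

Suppose that $(v,v^*)$ is a slot of type (a). The link entering $v^*$ and the link leaving $v$ are then successive gaps.
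So there is no slot of type (c) at the link entering $v$ or at the link leaving $v^*$. Hence a helper with
$\mu_z=\lambda_z=1$ goes to $(v,v^*)$. Thus at least $H_v(S)$ of the choices made by the helpers of $v$ fill this slot.
By (3) and (5) we obtain a Hamiltonian cycle whenever all such slots are filled, and different choices give different cycles. This proves (6).
\medskip

By (4), different sets $S$ give different cycles. The bound in (6), multiplied by (F2)--(F4) and by the indicators of the
conditions in (A1)--(A3), is a product of decreasing functions that vanishes for non-admissible $S$. We sum it over all $S$
and average its factors one at a time.

Each condition in (A1) becomes the constant $1/2$. Each of the at most $2\sigma$ conditions in (A2) becomes
$3/4$. We average (A3) over $g^-$. We average $H_v$ over the witnesses; as the average of $\lambda_z$ is at least $\mu_z/2$,
the result is at least $\prod\mu_z$ times the function (F1) of $v$. Finally, if $z$ owns $g,g'$, then $\mu_z$ times the averaged condition (A3) equals
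$2\cdot2^{-|S\cap\{g,g'\}|}$. The lemma follows.
\end{proof}

\section{Discharging along the two paths}\label{sec:dis}

We keep the notation of the last two sections. Implicit constants are absolute.

\begin{lemma}\label{weight}
$\ln Z\ge(|E|+|F|)\ln\alpha-3d\sigma-O(m)$.
\end{lemma}

\begin{proof}
Number the runs in order. A link belongs to the run of its tail. Let $L_t$ be the link leaving the last vertex of run
$t$. We call it \emph{long}, and call the other links \emph{short}. Let $N_t$ list the short links of run $t$ in reverse order.
We order $E$ as
$$\ldots,\ L_{t+1},\ N_{t+2},\ L_t,\ N_{t+1},\ L_{t-1},\ N_t,\ L_{t-2},\ \ldots$$
Along each path this is the reverse of the natural order. Apply Lemma~\ref{prod} to (F1)--(F4), with
$z_g=2^{-f(g)}$. A factor (F3) is led by the earlier of $k$ and $\ell$, and we call the other one the \emph{payer} of the block.
A factor (F4) is led by $\ell$. The \emph{cost} of a factor $\varphi$ led by $g$ is $-\rho\ln\Ex[\varphi\mid g\in S]$.

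In the pair of a plain vertex $v$, call the earlier link the \emph{parent} of the later link $g$, and put $a_g=a(v)$. Thus a short link
of run $t$ with plain tail is a child of $L_{t-1}$; we call such a child a \emph{leaf}. Also, $L_{t-1}$ is a child of $L_t$ if $\tl(L_t)$ is
plain. A link $g$ with no parent is a \emph{root}, and for it we put $a_g=1$.

By the definitions of $s$ and $\delta$,
$$\ln(1+R)=\ln\alpha+\delta+s(R)+\rho\ln(1+R)+\rho\ln R,\qquad(1-2\rho)\ln2=\ln\alpha-2\delta.$$
Moreover $\sum f(g)=2|F|$, and the factor (F1) joining $g$ to its parent costs $\rho\ln\frac{1+R_g}{1+a_gR_g}$.
Hence $\ln Z-(|E|+|F|)\ln\alpha$ is at least
$$\sum_{g\in E}\bigl(s(R_g)+\delta(1-f(g))+\rho\ln(1+a_gR_g)\bigr)$$
minus the total cost of (F2)--(F4).

A factor (F2) costs $c(\theta\theta')\le\frac12(c(\theta^2)+c(\theta'^2))\le\delta+\tau(\theta)+\tau(\theta')$, where $\theta,\theta'$ belong
to its two later links. Each link is a later link of at most two such factors, and the middle link of the factor has load zero. So we may
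discard (F2), and give each link $g$
$$\text{the \emph{charge} }\ s(R_g)-2\tau(\theta_g)-\delta(f(g)-1)_+\quad\text{and the \emph{bonus} }\ \rho\ln(1+a_gR_g).$$
We must show that the charges and bonuses cover the costs of (F3) and (F4), up to $3d\sigma+O(m)$.

Call a block \emph{crossing} if its link $k$ is long and its link $\ell$ is short. Then $k$ leads its factor (F3), and $w$ is twisted.
The block beginning with $w$ is the \emph{sequel} of the crossing block. We make the following transfers. Amounts asked of a vertex are
recorded as its \emph{bill}, to be paid later.
\begin{itemize}
\item[(R1)] Each link $g$ with a parent pays it $\pi_{a_g}(R_g)$.
\item[(R2)] If the factor (F3) of a crossing block costs $\rho x$, then its link $k$ receives $(d-\kappa x)_+$ at the expense of the sequel.
\item[(R3)] Each leaf of load two receives $d$. If neither of its owners is skew, then both also own its parent, and the parent pays.
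Otherwise choose a skew owner, with lower link $b$, and bill $\hd(b)$. However, $\hd(b)$ is billed for at most two leaves other than $b$, and $b$
itself pays for any further ones.
\end{itemize}
Under (R3) a link of load $f$ pays nothing if $f\le1$, at most $d$ if $f=2$, and at most $(f-2)d$ if $f\ge3$. The bill of $\hd(b)$
is at most $3d$. It is at most $2d$ if $b$ is not a leaf, at most $d$ if $f(b)=1$, and zero if $b$ is bare. A plain vertex $v$ with a
pair that does not belong to a switch has a bill of at most $D_{a(v)}$. The bills of all other plain vertices total at most
$3d(\sigma+m)$, and we write them off.

\claim{7}{Disregarding its bonus and its own payment under {\rm(R1)}, a link $g\ne L_1$ is left with at least $\beta(R_g)$ if it has a parent, and
with at least $\min\{\beta(R_g),s(R_g)-\delta\}$ if it is a root and $R_g\le1/4$.}
Write $R=R_g$ and $f=f(g)$, so that $R\le2^{-f}$. For $f\le1$ the claim follows from Lemma~\ref{num}(i) and (iii), since $s\ge\beta$.
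For $f\ge3$ the link keeps at least $s(R)-\delta-(\delta+d)(f-2)\ge\beta_0(R)$, because $\delta+d<\kappa\ln2$.

Let $f=2$, so that the charge is $s(R)-\delta$. Each payment that $g$ receives under (R1) or (R2) is at least $d-\kappa x$, where $\rho x$ is the cost of a
separate factor led by $g$. These numbers $x$ total at most $-\ln(4R)$. A leaf receives $d$ and pays nothing under (R3). A long link
with plain tail is paid by the preceding long link. If a long link with twisted tail has a parent or has a leaf as a child,
then the next run contains a short link; so this long link is the link $k$ of a crossing block, and is paid under (R2).
If $g$ pays a leaf under (R3), it is also paid by that leaf under (R1). In all these cases $g$ keeps at least
$\beta_0(R)+d$. In the remaining cases $g$ is a root that pays nothing. This proves (7).
\medskip

By (7) and Lemma~\ref{num}(ii), each link with a parent can make its payment under (R1) and also settle the bill of the vertex
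whose pair joins it to its parent. Put
$$\Delta(\theta)=\Bigl(\ln\frac4{5(1-\theta)}\Bigr)_+,\qquad
\eta(\theta)=\begin{cases}0&\text{if }\theta\le1/5,\\0.009+0.2\,(\theta-0.34)_+&\text{if }\theta>1/5.\end{cases}$$
If $\theta_g>1/5$, then $f(g)\le1$. Hence by (7) and Lemma~\ref{num}(i),(iii), each root $g$ holds, bonus included, at least
$$0.038+\eta(\theta_g)+\rho\Delta(\theta_g).$$
Any shortfall at $L_1$ is bounded, and we ignore it.

Assign to each twisted vertex a root: the link leaving it, if that link is short, and $L_{t-1}$ if that link is $L_t$. These roots are
distinct. (For $t=1$ there is no such root, which again loses only a bounded amount.) So each block of length $r$ has a \emph{budget} of
$0.038r$, and the terms $\eta$ and $\rho\Delta$ are still unspent. The block must pay for its factors (F3) and (F4), for the bills of its vertices,
and for (R2) if it is a sequel.

The payer of a block is a root. Indeed, it is $k$ if $k$ is short. It is $\ell$, whose tail is twisted, if the block is crossing. Otherwise it is
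$k=L_t$, and $\ell=L_{t+1}$ has a twisted tail. Let $\theta$ belong to the payer, and let $M=1-\prod_{u\in U}(1-\theta_u)$. Then (F3) costs
\begin{equation}\tag{8}
c(\theta M)\le c(M/5)+\rho\Delta(\theta),\qquad\text{and}\qquad c(M/5)\le\sum_{u\in U}c(\theta_u/5).
\end{equation}
The payer supplies $\rho\Delta(\theta)$. A link is the payer of two blocks only when these are a crossing block and its sequel, and the sequel has length one.
Call such a sequel \emph{special} if its payer has $\theta>1/5$.

Several estimates below compare a function that is increasing and convex in a variable $\theta$ with a constant plus $\eta(\theta)$. It suffices to check these at
$\theta=0.2,\,0.34,\,0.5$, where $\eta=0,\,0.009,\,0.041$.

\claim{9}{A block that is not special needs at most $0.036r$ of its budget. In addition it uses only the term $\rho\Delta$ of its payer, the term
$\eta$ of $u_r$ if $r\ge2$, and the term $\eta$ of $u_1$ if it is a sequel.}
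The last two links are roots in the stated cases. If the block is a sequel, then $u_1$ is long, so the bill of $v_1$ is at most $2d$. We
add the payment (R2) to this bill if $\theta_{u_1}\le1/5$, and take it from $\eta(\theta_{u_1})\ge d$ otherwise.

Let $\chi_i$ be $c(\theta_{u_i}/5)$ plus the bill of $v_i$. Since $R_g\le2^{-f(g)}$, we have
$$\chi_i\le\begin{cases}c(1/25)+3d<0.0354&\text{if }\theta_{u_i}\le1/5,\\
c(1/15)+d<0.0235&\text{if }1/5<\theta_{u_i}\le1/3,\\
c(1/10)<0.0223&\text{if }\theta_{u_i}>1/3.\end{cases}$$
Together with (8), this settles the case that $u_r$ is not bare.

Let $r=1$ and let $u_1$ be bare. Then $M\le(1+\theta_{u_1})/2$, and nothing is billed under (R3). The block needs at most
$c(0.12)+d$ if $\theta_{u_1}\le1/5$, and at most $c(0.15)$ otherwise. Both numbers are less than $0.036$.

Let $r\ge2$ and let $u_r$ be bare. Then $v_r$ has no bill. With $\theta=\theta_{u_r}$ and $\theta'=\theta_{u_{r-1}}$, the factor (F4) costs
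$c(\theta\theta')$, so it suffices to show that
$$\chi_{r-1}+c(\theta/5)+c(\theta\theta')\le0.072+\eta(\theta).$$
By the three bounds on $\chi_{r-1}$, at $\theta=0.2,\,0.34,\,0.5$ the left side is at most $0.054$, $0.077$, $0.106$. The right side is
$0.072$, $0.081$, $0.113$. This proves (9).
\medskip

Finally, consider a special block. Let $\theta=\theta_k>1/5$ and $\theta'=\theta_{u_1}$. It is the sequel of a crossing block. That block is not special, so by (9) it has at least
$0.002$ of its budget left, and it has used $\rho\Delta(\theta)$. The terms $\eta$ of $k$ and $u_1$ have not been used by any other block. Thus we have available
\begin{equation}\tag{10}
0.04+\eta(\theta)+\eta(\theta').
\end{equation}
The function $\rho x+(d-\kappa x)_+$ is increasing, and the crossing block has paid the full upper bound in (8). So at most
$(d-\kappa\Delta(\theta))_+$ remains to be paid for (R2).

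If $u_1$ is not bare, then the special block needs at most $c(1/10)+3d<0.049$ when $\theta'\le1/5$, and at most $c(1/6)+2d<0.058$ otherwise. In both cases (10) suffices.

If $u_1$ is bare, then it needs at most
$$c\bigl(\theta(1+\theta')/2\bigr)+(d-\kappa\Delta(\theta))_+.$$
This increases with $\theta$, so we may assume that $\theta\ge0.34$. The second term is then less than $0.0003$. The next table compares
$c(\theta(1+\theta')/2)+0.0003$, rounded up, with (10).
$$\begin{array}{c|ccc}
&\theta'=0.2&\theta'=0.34&\theta'=0.5\\\hline
\theta=0.34&0.0486<0.049&0.055<0.058&0.063<0.090\\
\theta=0.5&0.076<0.081&0.087<0.090&0.100<0.122
\end{array}$$
All costs and bills have now been paid, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Apply Lemmas~\ref{cycles} and~\ref{weight} to each of the $2^\sigma$ linkages described after (1). The resulting families of Hamiltonian cycles of
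$T[V\cup F]$ are pairwise disjoint. We have $|E|+|F|\ge n-m-2$ and $2\cdot\frac9{16}e^{-3d}>1$. Hence
$h(T[V\cup F])\ge\alpha^ne^{-O(m)}$, and Lemma~\ref{mono} gives the same bound for $h(T)$.
\end{proof}

\end{document}
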